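# A short proof of Sobolev growth bounds and quasi-invariance for periodic generalized KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Planchon, Tzvetkov and Visciglia on modified energies, growth of Sobolev norms and quasi-invariance of Gaussian measures for defocusing periodic gKdV. The energy comes from a parity property of symmetric polynomials. The space-time bounds come from one explicit change of unknown, without Bourgain spaces or any quoted well-posedness theorem. An independent last section proves an $L^5$ Strichartz estimate without loss. It removes the $\varepsilon$ from the growth exponent and gives the bounded density for $k=2$.

## 1. Results

Fix an even integer $p\ge4$ and an integer $k\ge2$. We consider real solutions $u(t)=\Phi(t)\varphi$ of
$$\partial_tu=\partial_x^3u-\partial_x(u^{p+1}),\qquad u(0)=\varphi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$
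Let $\pi_M$ be the projection onto frequencies $|n|\le M$, and let $u_M$ solve the ODE
$$\partial_tu_M=\partial_x^3u_M-\partial_x\pi_M(u_M^{p+1}),\qquad u_M(0)=\pi_M\varphi. \tag{2}$$
We set $\pi_\infty=I$ and $u_\infty=u$. Equation (2) conserves the mean, the $L^2$ norm and
$$\mathcal H(u)=\frac12\int u_x^2+\frac1{p+2}\int u^{p+2}.$$
Hence $u_M$ is global, and
$$\|\pi_M\varphi\|_{H^1}\le K\quad\Longrightarrow\quad \sup_t\|u_M(t)\|_{H^1}\le C(K). \tag{3}$$
We normalize $\|u\|_{H^k}^2=\|u\|_{L^2}^2+\|\partial_x^ku\|_{L^2}^2$.

### Previous work

The Cauchy theory of (1) was developed in [B, S, CKSTT2]. Staffilani [S] proved $\|u(t)\|_{H^k}\lesssim(1+|t|)^{2k}$, and Oh and Stefanov [OS] lowered the exponent to $k-1+\varepsilon$. Planchon, Tzvetkov and Visciglia [PTV] obtained $\frac{k-1}2+\varepsilon$, together with quasi-invariance of Gaussian measures with $L^q$ densities. To my knowledge these remain the best results, and [PTV] contains the only proof. The method was adapted to NLS in [BPTV].

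### Statements

**Theorem 1 (growth).** Let $\beta\ge\frac{k-1}2$ and $K>0$. There is $C$ such that, for all $\varphi\in H^k$ with $\|\varphi\|_{H^1}\le K$ and all $t\in\mathbb R$,
$$\|\Phi(t)\varphi\|_{H^k}^{1/\beta}\le\|\varphi\|_{H^k}^{1/\beta}+C(1+|t|).$$
In particular, $\|\Phi(t)\varphi\|_{H^k}\le C_\varphi(1+|t|)^\beta$.

**Theorem 2 (modified energy).** There are a functional $\mathcal R$, continuous on $H^{k-1}$, and functionals $\mathcal G_M^T$, $1\le M\le\infty$, with the following properties. Put $\mathcal E(u)=\|\partial_x^ku\|_{L^2}^2+\mathcal R(u)$. Let $k-\frac34<s\le k$, $0\le\delta\le\frac1{10}$, $T>0$ and $\varphi\in H^s$.

- (a) $|\mathcal R(\varphi)|\le C\|\varphi\|_{H^s}^{\theta}\|\varphi\|_{H^1}^{p+2-\theta}$, where $\theta=\frac{2k-4}{s-1}$.
- (b) $\mathcal E(u_M(T))-\mathcal E(u_M(0))=\mathcal G_M^T(\varphi)$. For $M=\infty$ we assume here that $\varphi\in H^k$.
- (c) If $\|\pi_M\varphi\|_{H^1}\le K$, then, with $C$ independent of $M$ and $\varphi$,
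$$\sup_{0\le t\le T}|\mathcal G_M^t(\varphi)|\le C(1+\|\varphi\|_{H^s})^{\frac{2k-4+5\delta}{s-1}}.$$
- (d) $\mathcal G_M^T(\varphi)\to\mathcal G_\infty^T(\varphi)$ as $M\to\infty$.

Next let $\mathcal Q(u)=\sum_{j=0}^ka_j\|\partial_x^ju\|_{L^2}^2$, with $a_j\ge0$ and $a_k>0$. Let $\mu$ be the centered Gaussian measure on real mean-zero functions with formal density $e^{-\mathcal Q}$. It is carried by $H^s$ for every $s<k-\frac12$. This covers both normalizations used in [PTV], with weights $(1+n^2)^k$ and $1+n^{2k}$. Define
$$\mathcal W(u)=\sum_{j<k}a_j\|\partial_x^ju\|_{L^2}^2-a_k\mathcal R(u),$$
$$g_{T,M}(\varphi)=e^{\mathcal Q(u_M(0))-\mathcal Q(u_M(T))},\qquad g_T(\varphi)=e^{\mathcal W(\varphi)-\mathcal W(\Phi(T)\varphi)-a_k\mathcal G_\infty^T(\varphi)}.$$
For $\mathcal Q=\|\cdot\|_{H^k}^2$, this is the formula $g_T=\exp(-\mathcal R+\mathcal R\circ\Phi(T)-\mathcal G^T_\infty)$ of [PTV].

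**Theorem 3 (quasi-invariance).** The measure $\mu$ is quasi-invariant under $\Phi(T)$. Let $\chi\in C_c(\mathbb R)$ and $k-\frac23\le s<k-\frac12$. For every Borel set $A\subset H^s$,
$$\int_{\Phi(T)A}\chi(\mathcal H)\,d\mu=\int_Ag_T\,\chi(\mathcal H)\,d\mu .$$
For every $1\le q<\infty$, the functions $g_{T,M}\,\chi(\mathcal H\circ\pi_M)$ converge in $L^q(\mu)$ to $g_T\,\chi(\mathcal H)\in L^q(\mu)$. If $k=2$, these functions and their limit are uniformly bounded.

Theorems 1 and 3 give Theorems 1.1 and 1.4 of [PTV]. Theorem 2 gives their Theorem 1.2 when $s=k$, and their Theorem 1.3 when $s$ is just below $k-\frac12$.

Two points about the statements in [PTV] should be made explicit.

- The growth bound is printed as $\|\varphi\|_{H^k}+Ct^\beta$ for all $t>0$, and must be read for $t\ge1$. For $\beta>1$ it fails as $t\to0$: by (12) below, the norm has positive derivative at $t=0$ when $\varphi=1+\eta(\cos x+\sin2x)$ and $\eta>0$ is small.
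- Boundedness of the density for $k=2$ is stated there, but the argument given yields only finite $q$. We prove it. The *convergence* of the densities is for finite $q$ only, since $\mathcal H(\varphi)$ is essentially unbounded given $\pi_M\varphi$.

### What is new

1. In [PTV] the energy is found by solving a triangular system, whose diagonal entries are shown to be nonzero by a long calculation in seven subcases. Here this is replaced by identity (13), whose proof takes three lines.
2. The gauged flow, the spaces $Y^s$ and the multilinear estimates of [PTV, §2 and Appendix] are replaced by identity (9) and ordinary product rules.
3. The endpoint cases $\beta=\frac{k-1}2$, $\delta=0$ and $q=\infty$ follow from Section 7. Nothing else uses that section.

Dividing a multiplier by the resonance function is the correction-term method of [CKSTT1], and the energy for $k=2$ appears in [M]. Identity (9) is a normal form in the spirit of [BIT, ET, OS], written in physical space. The translation that removes the mean of $u^p$ is standard [S, CKSTT2]. From [PTV] we keep the idea of spreading derivatives over five factors, the cancellation (15), and the form of the density.

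## 2. Standard tools

We use Sobolev embedding and interpolation in the Bessel potential spaces $W^{\sigma,r}(\mathbb T)$. We also use M. Riesz's theorem that the $\pi_M$ are uniformly bounded on $L^r$ for $1<r<\infty$.

The fractional Leibniz rule [BOZ, Proposition 1] states that, for $\sigma\ge0$, $1<r<\infty$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$ with $1<r_1,r_2\le\infty$,
$$\|fg\|_{W^{\sigma,r}}\lesssim\|f\|_{W^{\sigma,r_1}}\|g\|_{L^{r_2}}+\|f\|_{L^{r_2}}\|g\|_{W^{\sigma,r_1}}. \tag{4}$$
In particular, $\|u^m\|_{W^{\sigma,r}}\lesssim\|u\|_{L^\infty}^{m-1}\|u\|_{W^{\sigma,r}}$.

Let $\partial^{-1}$ be the multiplier equal to $1/(in)$ for $n\neq0$ and to $0$ for $n=0$. For $\sigma\ge0$,
$$\|fg\|_{H^\sigma}\lesssim\|f\|_{H^1}\|g\|_{H^\sigma}+\|f\|_{H^{\sigma+1}}\|g\|_{L^2}, \tag{5}$$
$$\|\partial^{-1}(fg)\|_{H^\sigma}\lesssim\|f\|_{L^2}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{L^2}. \tag{6}$$
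Both follow from $\langle n+n'\rangle^\sigma\lesssim\langle n\rangle^\sigma+\langle n'\rangle^\sigma$. For (5), use $\ell^1*\ell^2\subset\ell^2$. For (6), use $\ell^2*\ell^2\subset\ell^\infty$ and $(1/n)\in\ell^2$.

**Lemma 4.** For $\delta\ge0$,
$$\|e^{t\partial_x^3}\varphi\|_{L^4(\mathbb T^2)}\lesssim\|\varphi\|_{L^2},\qquad\|e^{t\partial_x^3}\varphi\|_{L^5(\mathbb T^2)}\lesssim\|\varphi\|_{H^\delta}.$$

*Proof for $\delta>0$* (Bourgain [B]). By splitting and conjugation, we may assume that all frequencies are positive. By Parseval, the $2m$-th power of the $L^{2m}$ norm is a constant times
$$\sum_{a,b}\Big|\sum_{\sum n_j=a,\ \sum n_j^3=b}\hat\varphi(n_1)\cdots\hat\varphi(n_m)\Big|^2 .$$
For $m=2$ we have $a^3-b=3an_1n_2$, so the inner sum has at most two terms. For $m=3$ we have $0<a^3-b=3(a-n_1)(a-n_2)(a-n_3)$. By the divisor bound, the number of terms is $\lesssim a^{2\delta}\lesssim(n_1n_2n_3)^{2\delta}$. Cauchy–Schwarz gives both estimates, the second even in $L^6$. ∎

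The case $\delta=0$ is proved in Section 7. From now on fix $\delta\in[0,\frac1{10}]$. On the time interval $[0,\tau]$, set
$$\|f\|_{Z^\sigma_\tau}=\|f\|_{L^\infty_tH^\sigma}+\|f\|_{L^4_tW^{\sigma,4}}+\|f\|_{L^5_tW^{\sigma-\delta,5}}.$$
Let $L=\partial_t-\partial_x^3+c(t)\partial_x$, with $c$ real and continuous. The translation $x\mapsto x+\int_0^tc$ removes the last term of $L$ and preserves these norms. Thus Lemma 4, Duhamel's formula and Minkowski's inequality give, uniformly in $c$ and $\tau\le1$,
$$\|z\|_{Z^\sigma_\tau}\lesssim\|z(0)\|_{H^\sigma}+\|Lz\|_{L^1([0,\tau];H^\sigma)}. \tag{7}$$

## 3. Space-time bounds and the flow

**Proposition 5.** Let $s\ge1$, $T>0$, $M<\infty$ and $\|\pi_M\varphi\|_{H^1}\le K$. Put $F_M=\pi_M(u_M^{p+1})$. Then
$$\|u_M\|_{Z^s_T}+\|F_M\|_{Z^s_T}\le C\|\varphi\|_{H^s}, \tag{8}$$
with $C$ independent of $M$ and $\varphi$.

*Proof.* Write $u=u_M$, which is smooth. Constants may depend on the bound (3). By (4) and Riesz's theorem, it suffices to estimate $u$.

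**The change of unknown.** Let $V(u)=(p+1)u^p$, let $c(t)$ be its spatial mean, and let $L$ be as above. Define
$$b=\partial^{-1}V(u),\qquad z=3u_x-\pi_M(bu).$$
Since $b_x=V(u)-c$, equation (2) reads $Lu=-\pi_M(b_xu_x)$. The product rule gives
$$L(bu)=uLb+bLu-3\partial_x(b_xu_x).$$
As $L$ commutes with Fourier multipliers, the terms $\partial_x(b_xu_x)$ cancel in $Lz$:
$$\boxed{Lz=-\pi_M(u\,Lb+b\,Lu).} \tag{9}$$
The chain rule gives $L(V(u))=V'Lu-3V''u_xu_{xx}-V'''u_x^3$. Therefore
$$Lb=\partial^{-1}\Big(V'Lu-\tfrac32\partial_x(V''u_x^2)+\tfrac12u_x\cdot V'''u_x^2\Big). \tag{10}$$
So the right side of (9) involves only first derivatives of $u$, as $z$ does.

**Estimates at fixed time.** Put $h_s=\|u\|_{H^s}$, $w_s=\|u\|_{W^{s,4}}$ and
$$\Gamma_s=(1+w_1^2)h_s+w_1w_s.$$
Since $Lu=cu_x-\partial_xF_M$, estimates (4) and (5) give
$$\|Lu\|_{H^{s-1}}+\|bLu\|_{H^{s-1}}+\|V'Lu\|_{H^{s-1}}\lesssim h_s,\qquad\|bu\|_{H^{s-1/2}}\lesssim h_{s-1/2}.$$
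For $m\ge0$, applying (4) to $(m+1)u^mu_x^2=(u^{m+1})_x\,u_x$ with $r_1=r_2=4$ gives
$$\|u^mu_x^2\|_{H^{s-1}}\lesssim w_1w_s.$$
Now (10) and (6) yield $\|Lb\|_{H^{s-1}}\lesssim\Gamma_s$. In particular, $\|Lb\|_{L^2}\lesssim1+w_1^2$. By (9) and (5),
$$\|Lz\|_{H^{s-1}}\lesssim\Gamma_s.$$

**Closing the estimate.** Write $3u_x=z+\pi_M(bu)$. Apply (7) to the first term, and the Sobolev embedding $L^\infty_tH^{s-1/2}\subset Z^{s-1}_\tau$ to the second. This gives
$$\|u\|_{Z^s_\tau}\lesssim\|u(0)\|_{H^s}+\sup_{[0,\tau]}h_{s-1/2}+\int_0^\tau\Gamma_s\,dt .$$
Absorb the middle term using $h_{s-1/2}\le\eta h_s+C_\eta\|u(0)\|_{L^2}$ with $\eta$ small. Hölder's inequality in time then gives
$$\|u\|_{Z^s_\tau}\le C_s\|u(0)\|_{H^s}+C_s\tau^{1/2}(1+\|u\|_{Z^1_\tau})^2\|u\|_{Z^s_\tau}. \tag{11}$$

First take $s=1$. The norm $\|u\|_{Z^1_\tau}$ is continuous in $\tau$ and tends to $\|u(0)\|_{H^1}$ as $\tau\to0$. A continuity argument therefore bounds it by $C(K)$ for $\tau\le\tau(K)$. For general $s$, the last term of (11) can then be absorbed when $\tau\le\tau(K,s)$. By (3) we may iterate with a fixed step to cover $[0,T]$. ∎

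**Corollary 6.** Let $\varphi\in H^s$ with $s>\frac54$. Equation (1) has a unique solution $u$ in $L^\infty_tH^1\cap L^1_tW^{1,\infty}$ on $[0,T]$. It satisfies (3) and (8) with $M=\infty$. Moreover, $u_M\to u$ and $F_M\to u^{p+1}$ in $Z^{s'}_T$ for every $s'<s$.

*Proof.* For $M'\ge M$, the difference $w=u_M-u_{M'}$ satisfies
$$w_t-w_{xxx}=-\partial_x(aw)+\rho,\qquad a=\sum_{j=0}^pu_M^ju_{M'}^{p-j},$$
where $\rho=\partial_x(I-\pi_M)(u_M^{p+1})-\partial_x(I-\pi_{M'})(u_{M'}^{p+1})$. Hence
$$\frac d{dt}\|w\|_{L^2}^2=-\int a_xw^2+2\int\rho w .$$
By (8), $\|\rho\|_{L^2}\lesssim M^{1-s}$. Since $W^{s,4}\subset W^{1,\infty}$, the function $a_x$ is bounded in $L^1_tL^\infty$. Gronwall's lemma shows that $(u_M)$ is Cauchy in $C([0,T];L^2)$.

Call the limit $u$. Then $F_M\to u^{p+1}$ in the same space, so $u$ solves (1). The bounds pass to the limit by weak lower semicontinuity, and interpolation gives convergence in $Z^{s'}_T$.

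For two solutions in the stated class, the same energy identity holds with $\rho=0$. It is justified by Duhamel's formula, because $\partial_x(aw)\in L^\infty_tL^2$. This proves uniqueness. ∎

Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$. Thus the $\Phi(t)$ form a group of bijections of $H^s$. This is the usual flow, since the solutions of [CKSTT2, PTV] lie in $L^\infty_tH^s\cap L^4_tW^{s,4}$.

## 4. The energy: proof of Theorem 2

### Construction

Let $d=p+2$. For a real polynomial $P=\sum c_\alpha X^\alpha$ in $d$ variables, write
$$[P](u)=\sum_\alpha c_\alpha\int\partial_x^{\alpha_1}u\cdots\partial_x^{\alpha_d}u .$$
Let $\sigma_m=\sum_jX_j^m$, and let $e_1,\dots,e_d$ be the elementary symmetric polynomials. Then $[e_1P]=0$, because it is the integral of a derivative. The derivative of $[P]$ at $u$ in the direction $u_{xxx}$ is $[\sigma_3P](u)$.

Let $u=u_M$ and $F=F_M$, with $M<\infty$. Since $\pi_Mu=u$,
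$$\frac d{dt}\|\partial_x^ku\|_{L^2}^2=2(-1)^k\int u^{p+1}\partial_x^{2k+1}u=\frac{2(-1)^k}d[\sigma_{2k+1}](u). \tag{12}$$

Write $\sigma_{2k+1}$ as a polynomial in $e_1,\dots,e_d$. *Its degree is odd, so each monomial contains some $e_j$ with $j$ odd.* Since $3e_3\equiv\sigma_3$ modulo $e_1$, there are homogeneous polynomials $Q$ and $S$, of degrees $2k-2$ and $2k+1$, such that
$$\boxed{\frac{2(-1)^k}d\,\sigma_{2k+1}+\sigma_3Q\equiv S\pmod{e_1},\qquad S\in(e_5,e_7,\dots).} \tag{13}$$
Every monomial of $S$ therefore contains at least five distinct variables $X_j$.

Set $\mathcal R=[Q]$, and let $\mathcal R'$ denote its differential. Since $u_t=u_{xxx}-F_x$, (12) and (13) give
$$\frac d{dt}\mathcal E(u)=[S](u)-\mathcal R'(u)F_x . \tag{14}$$

### Counting derivatives

For $r\in\{2,3,5\}$, a *term of type $r$* is an integral $\int\prod_j\partial_x^{\alpha_j}v_j$, with each $v_j\in\{u,F\}$, such that $\sum\alpha_j=2k-4+r$ and at least $r$ of the $\alpha_j$ are positive. It is *reduced* if all $\alpha_j\le k-1$.

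Every term of type $r$ is a linear combination of reduced terms of type $r$ in the same functions. Indeed, suppose $\alpha_1\ge k$. The other orders sum to at most $k-4+r$, and at least $r-1$ of them are positive, so each is at most $k-2$. One integration by parts lowers $\alpha_1$ by one, keeps it positive, and leaves the other orders at most $k-1$. Repeat until $\alpha_1=k-1$.

The terms of $[S]$ have type 5. The terms of $\mathcal R$ have type 2, after one integration by parts when only one factor is differentiated. Reducing them gives, for some constant $c_0$,
$$\mathcal R(u)=c_0\int u^p(\partial_x^{k-1}u)^2+(\text{terms with at least three differentiated factors}).$$

To compute $\mathcal R'(u)F_x$, replace one factor $\partial_x^\alpha u$ at a time by $\partial_x^{\alpha+1}F$. Every resulting term has type 3, except $2c_0\int u^p\,\partial_x^{k-1}u\,\partial_x^kF$. Now $(p+1)u^p\partial_x^{k-1}u$ differs from $\partial_x^{k-1}(u^{p+1})$ by products with at least two differentiated factors, and
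$$\int\partial_x^{k-1}(u^{p+1})\,\partial_x^kF=\int\partial_x^{k-1}F\,\partial_x^kF=0. \tag{15}$$
So the exceptional term is also a combination of terms of type 3.

Thus the right side of (14) is a linear combination $\mathcal N(u,F)$ of reduced terms of types 3 and 5, with coefficients independent of $M$. Define
$$\mathcal G_M^T(\varphi)=\int_0^T\mathcal N(u_M,F_M)\,dt,\qquad1\le M\le\infty .$$
Then (b) holds for finite $M$.

### Estimates

Order a reduced term of type $r$ so that $\alpha_1\ge\alpha_2\ge\cdots$. For $j\le r$ we have $1\le\alpha_j\le k-1$. For $j>r$ we have $\alpha_j\le k-2$, because $(r+1)(k-1)>2k-4+r$.

A reduced term of $\mathcal R$ is therefore bounded by
$$C\|u\|_{H^{\alpha_1}}\|u\|_{H^{\alpha_2}}\prod_{j>2}\|u\|_{H^{\alpha_j+1}}.$$
All the Sobolev indices lie in $[1,k-1]$, and their excesses over 1 sum to $2k-4$. This multilinear bound gives continuity on $H^{k-1}$, and interpolation gives (a).

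Put $N=(1+\|\varphi\|_{H^s})^{1/(s-1)}$. By interpolation, $\|\pi_M\varphi\|_{H^\sigma}\lesssim N^{\sigma-1}$ for $1\le\sigma\le s$. Apply Proposition 5 to the datum $\pi_M\varphi$. For $v\in\{u_M,F_M\}$ we obtain
$$\|\partial_x^\alpha v\|_{L^5_{t,x}}\lesssim N^{\alpha-1+\delta}\quad(1\le\alpha\le k-1),\qquad\|\partial_x^\alpha v\|_{L^\infty_{t,x}}\lesssim N^\alpha\quad(0\le\alpha\le k-2).$$
In a reduced term of type $r\le5$, put the first $r$ factors in $L^5_{t,x}$ and the others in $L^\infty_{t,x}$. The time integral of its absolute value is
$$\lesssim N^{\sum\alpha_j-r+r\delta}\le N^{2k-4+5\delta}.$$
This proves (c) for finite $M$.

The same Hölder estimate shows that $\int_0^T\mathcal N(u,F)\,dt$ is continuous in $(u,F)\in(Z^{k-1+\delta}_T)^2$. Since $k-1+\delta<s$, Corollary 6 gives (d), and hence (c) for $M=\infty$.

Finally, let $\varphi\in H^k$. Letting $M\to\infty$ in (b) and using lower semicontinuity gives
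$$\mathcal E(u(T))-\mathcal E(\varphi)\le\int_0^T\mathcal N(u,u^{p+1})\,dt.$$
The same argument run backwards from $u(T)$ gives the reverse inequality. ∎

## 5. Proof of Theorem 1

Let $y(t)=1+\|\Phi(t)\varphi\|_{H^k}^2$ and $\nu=\frac1{2\beta}\le1$. Choose $\delta\in[0,\frac1{10}]$ with
$$\frac{2k-4+5\delta}{2(k-1)}\le1-\nu.$$
We can take $\delta>0$ unless $\beta=\frac{k-1}2$. Apply Theorem 2 with $s=k$ to the datum $\Phi(t)\varphi$. Together with (3), (8) and conservation of the $L^2$ norm, it gives
$$y(t+h)\le y(t)+Cy(t)^{1-\nu}\qquad(0\le h\le1).$$
By concavity of $y\mapsto y^\nu$, we get $y(t+h)^\nu\le y(t)^\nu+C\nu$. Summing gives $y(t)^\nu\le y(0)^\nu+C(1+t)$ for $t\ge0$. Since $y(0)^\nu\le1+\|\varphi\|_{H^k}^{1/\beta}$, the theorem follows. Negative times are symmetric. ∎

## 6. Proof of Theorem 3

Since $\mathcal Q=a_k\mathcal E+\mathcal W$, Theorem 2(b) gives
$$\log g_{T,M}=\mathcal W(u_M(0))-\mathcal W(u_M(T))-a_k\mathcal G_M^T .$$
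By Corollary 6 and Theorem 2(d), the functions $f_M=g_{T,M}\,\chi(\mathcal H\circ\pi_M)$ converge to $f=g_T\,\chi(\mathcal H)$ at every point of $H^s$.

If $f_M(\varphi)\ne0$, then $\|\pi_M\varphi\|_{H^1}\le K(\chi)$. With $N$ as in Section 4, we then have $\|u_M(t)\|_{H^{k-1}}^2+|\mathcal R(u_M(t))|\lesssim N^{2k-4}$ on $[0,T]$. Theorem 2(c) gives
$$|f_M(\varphi)|\le C\exp\big(C(1+\|\varphi\|_{H^s})^{\vartheta}\big),\qquad\vartheta=\frac{2k-4+5\delta}{s-1}\le\frac{2k-7/2}{k-5/3}<2 .$$
Fernique's theorem states that $e^{\eta\|\varphi\|_{H^s}^2}\in L^1(\mu)$ for some $\eta>0$. So this majorant lies in every $L^q(\mu)$ with $q<\infty$, and $f_M\to f$ in $L^q(\mu)$ by dominated convergence. For $k=2$, take $\delta=0$. Then $\vartheta=0$ and the majorant is constant.

Let $\Phi_M(T)\varphi=u_M(T)+e^{T\partial_x^3}(I-\pi_M)\varphi$. The low and high modes are independent under $\mu$. On the low modes, (2) is the Hamiltonian system $\dot u=-\partial_x\nabla\mathcal H(u)$, so it preserves $\mathcal H$ and Lebesgue measure. The high modes are rotated, which preserves their law. For bounded continuous $\psi:L^2\to\mathbb R$, a change of variables therefore gives
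$$\int\psi(\Phi_M(T)\varphi)\,f_M(\varphi)\,d\mu=\int\psi(\varphi)\,\chi(\mathcal H(\pi_M\varphi))\,d\mu .$$
Let $M\to\infty$, using Corollary 6 and dominated convergence. We find that $\Phi(T)$ pushes $f\,d\mu$ forward to $\chi(\mathcal H)\,d\mu$, as Borel measures on $L^2$.

Borel subsets of $H^s$ are Borel in $L^2$. The bijections $\Phi(\pm T)$ are Borel, being pointwise limits of continuous maps. We may therefore evaluate both measures on $\Phi(T)A$, which gives the stated identity. Letting $\chi\uparrow1$ gives $\mu(\Phi(T)A)=\int_Ag_T\,d\mu$. Since $0<g_T<\infty$, the measure $\mu$ is quasi-invariant. ∎

## 7. The endpoint: Lemma 4 with $\delta=0$

This section has its own notation. Norms are taken with respect to the probability measure on $\mathbb T^2$, and the *spectrum* of a function is its Fourier support in $\mathbb Z^2$.

**Proposition 7.** There is $C$ such that $\big\|\sum_nc_ne^{i(nx+n^3t)}\big\|_5\le C\|c\|_{\ell^2}$ for all finitely supported $c$.

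For the parabola $(n,n^2)$, Deng, Fan, Guo, Guo and Luo [DFGGL] proved lossless estimates for all exponents below 6. I know of no reference for the cubic. The proof below uses the Córdoba–Fefferman $L^4$ argument, the pruning of large values from [GMW] in a non-Archimedean setting as in [GLY], and blocks defined by mass rather than length, in the spirit of [CDW]. It uses no result from those papers.

We need one classical fact. Let $a\in\mathbb Z$ and $2\le r<\infty$, and suppose $f_0,\dots,f_J\in L^r$, where $f_j$ has its $x$-frequencies in $a+2^j(1+2\mathbb Z)$. Then
$$\Big\|\sum_jf_j\Big\|_r\le C_r\Big(\sum_j\|f_j\|_r^2\Big)^{1/2}. \tag{16}$$
Indeed, in decreasing order of $j$, the functions $e^{-iax}f_j$ are martingale differences for the $\sigma$-algebras of sets invariant under $x\mapsto x+2\pi2^{-j}$. So (16) follows from Burkholder's square function inequality [Bu] and Minkowski's inequality.

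Every nonzero integer is uniquely $\pm2^jn$ with $n\equiv1\pmod4$, and the maps $(x,t)\mapsto\pm(2^jx,8^jt)$ preserve measure. By (16), it therefore suffices to treat frequencies $n\in1+4\mathbb Z$.

### Step 1. Residue classes

Put $\gamma(n)=(n,n^3)$. A *class* is a set $v=a+m\mathbb Z$, where $a\equiv1\pmod4$ and $m\ge4$ is a power of 2. Its children are $v'=a+2m\mathbb Z$ and $v''=a+m+2m\mathbb Z$. Define
$$\Lambda_v=\{(\xi,\tau)\in\mathbb Z^2:\ m\mid\xi,\ \ m^2\mid\tau-3a^2\xi\},\qquad\theta_v=\gamma(a)+\Lambda_v .$$
Expanding $(a+\xi)^3$ shows that $\gamma(v)\subset\theta_v$. The group $\Lambda_v$ and its coset $\theta_v$ do not depend on the choice of $a\in v$. If $w\subset v$, then $\theta_w\subset\theta_v$.

Every $(\xi,\tau)\in\pm(\theta_{v''}-\theta_{v'})$ satisfies
$$\xi\equiv m\pmod{2m},\qquad\tau-3a^2\xi\equiv m^2\pmod{2m^2}. \tag{17}$$
Indeed, (17) holds for $\gamma(a+m)-\gamma(a)$. It is preserved by negation and by adding elements of $\Lambda_{v'}$ or $\Lambda_{v''}$.

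A point $(\xi,\tau)$ satisfies (17) for at most one class. First, $\xi$ determines $m$. Next, two candidates $a,\tilde a$ must satisfy $2m\mid(a-\tilde a)(a+\tilde a)$. Since $a+\tilde a\equiv2\pmod4$, this forces $m\mid a-\tilde a$.

### Step 2. A square function estimate

Starting from $1+4\mathbb Z$, split classes into their children finitely many times. Call the final classes *leaves*. Suppose that each leaf $\ell$ carries a bounded function $G_\ell$ with spectrum in $\theta_\ell$. We claim that
$$\|G\|_4^2\le6\|g\|_2,\qquad\text{where }G=\sum_\ell G_\ell,\quad g=\sum_\ell|G_\ell|^2. \tag{18}$$

Let $G_v$ and $g_v$ be the corresponding sums over the leaves contained in $v$. Put $h_v=|G_v|^2-g_v$ and $h=|G|^2-g$. For a split class $w$, put $B_w=2\operatorname{Re}(G_{w'}\overline{G_{w''}})$. Then $h_v=\sum_{w\subseteq v}B_w$.

By Step 1, the $B_w$ are pairwise orthogonal, so $\int h_{v'}h_{v''}=0$. Summing over split classes, we get
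$$\|h\|_2^2=\sum_v\|B_v\|_2^2\le4\sum_v\int|G_{v'}|^2|G_{v''}|^2=4\sum_v\int\big(g_{v'}g_{v''}+h_{v'}g_{v''}+h_{v''}g_{v'}\big).$$
Two disjoint classes of the tree lie in different children of exactly one $v$. Therefore
$$\sum_vg_{v'}g_{v''}\le\tfrac12g^2,\qquad\sum_v(h_{v'}g_{v''}+h_{v''}g_{v'})=\sum_wB_w(g-g_w).$$
If $w$ has modulus $m$, the $x$-frequencies of $B_w$ are odd multiples of $m$, and those of $g_w$ are even multiples. So $\int B_wg_w=0$, and
$$\|h\|_2^2\le2\|g\|_2^2+4\int gh.$$
This gives $\|h\|_2\le5\|g\|_2$, which proves (18).

### Step 3. A decomposition

Fix a finite set $S\subset1+4\mathbb Z$ with at least two points. Let $A<\infty$ be the best constant in $\|f\|_5\le A\|f\|_2$ for $f$ with spectrum in $\gamma(S)$. We must bound $A$ independently of $S$.

Take such an $f$ with $\|f\|_2=1$, and let $f_v$ be its part with $n\in v$. Let $0<\eta<1$ and $\kappa>0$. Starting from $1+4\mathbb Z$, split a class $v$ exactly when $\|f_v\|_2^2>\eta$ and $v$ contains at least two points of $S$. The process terminates. For each leaf, put
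$$G_\ell=f_\ell\,\mathbf 1_{\{|f_\ell|>\kappa\|f_\ell\|_2\}} .$$
The function $|f_\ell|$ is invariant under the finite group of translations annihilating $\Lambda_\ell$. So the indicator has spectrum in $\Lambda_\ell$, and $G_\ell$ has spectrum in $\theta_\ell$. We claim that
$$\|G\|_4^4\lesssim A^5\kappa^{-3}+\eta,\qquad\|f-G\|_r\le C_r\,\kappa\,\eta^{-1/2}\quad(2\le r<\infty). \tag{19}$$

*First bound.* By the definition of $A$, we have $\|G_\ell\|_2^2\le A^5\kappa^{-3}\|f_\ell\|_2^2$. Hence $\int g\le A^5\kappa^{-3}$.

Write $\sum_\ell|f_\ell|^2=1+\rho$. The differences $\gamma(n)-\gamma(n')$, for $n\ne n'$ in $1+4\mathbb Z$, are all distinct. Indeed, such a difference determines $n-n'$ and $(n+n')^2$, and the other candidate $(-n',-n)$ has entries outside $1+4\mathbb Z$. Leaves containing at most one point of $S$ contribute nothing to $\rho$, and the others satisfy $\|f_\ell\|_2^2\le\eta$. Parseval gives $\|\rho\|_2^2\le\eta\sum_\ell\|f_\ell\|_2^2=\eta$.

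Since $0\le g\le1+\rho$,
$$\|g\|_2^2\le\int g+\eta^{1/2}\|g\|_2,\qquad\text{so}\qquad\|g\|_2^2\le2A^5\kappa^{-3}+\eta .$$
Now apply (18).

*Second bound.* The minimal split classes are disjoint, so there are at most $1/\eta$ of them. Mark one integer in each of their children.

The sibling of any leaf $\ell$ contains a marked integer $a$, because either the parent is a minimal split class or the sibling is itself split. Thus $\ell=a+2^j(1+2\mathbb Z)$ for some $j$. The leaves therefore fall into at most $2/\eta$ families, to each of which (16) applies. Since $\|f_\ell-G_\ell\|_\infty\le\kappa\|f_\ell\|_2$, the triangle inequality and Cauchy–Schwarz over the families give the second bound.

### Step 4. Conclusion

For $\lambda\ge1$, choose
$$\kappa=A\lambda^{3/8},\qquad\eta=A^2\lambda^{-9/8},\qquad r=96.$$
Then $A^5\kappa^{-3}=\eta$ and $\kappa\eta^{-1/2}=\lambda^{15/16}$. If $\eta<1$, then (19) and Chebyshev's inequality give
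$$|\{|f|>2\lambda\}|\lesssim\eta\lambda^{-4}+\lambda^{-6}=A^2\lambda^{-41/8}+\lambda^{-6}.$$
If $\eta\ge1$, the same bound follows from the $L^4$ estimate proved in Section 2.

Integrating against $\lambda^4\,d\lambda$ gives $\|f\|_5^5\lesssim1+A^2$. Hence $A^5\lesssim1+A^2$, and $A$ is bounded independently of $S$. ∎
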